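\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\QMF}{QMF}
\DeclareMathOperator{\QMC}{QMC}
\DeclareMathOperator{\MEE}{MEE}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\begin{document}

\title{Quantum Max-flow/Min-cut without Classical Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui, Freedman, Sattath, Stong and Minton proved that the maximal rank of a tensor network is at most its quantum min-cut, that the two agree when all capacities are powers of one integer, and that they can differ otherwise. We give a short proof from the definitions. The equality follows by induction from the factorization that gives the upper bound, with no appeal to Menger's theorem or to classical flows. The strict inequality is a dimension count valid for every choice of tensors, with no normal form or genericity argument. We also obtain the exact rank in their family of counterexamples, and show that their hypothesis on the set of capacities is optimal.
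\end{abstract}

\maketitle

\section{Introduction}

A classical network carries exactly as much as its narrowest cut allows \cite{FF}. A tensor network has cuts as well. Its edges are vector spaces, whose dimensions are called capacities, and placing a tensor at each vertex produces a linear map from the inputs to the outputs. The largest possible rank of this map is the quantum max-flow, $\QMF$. The smallest product of capacities across a cut is the quantum min-cut, $\QMC$.

Calegari, Freedman and Walker \cite{CFW} conjectured that these numbers agree when all edges have the same capacity and all vertices carry the same tensor. Cui, Freedman, Sattath, Stong and Minton \cite{CFSSM} studied two forms of the question. In Version I the tensors are chosen independently, and in Version II vertices of the same type share a tensor. Their Theorem 1.1 says informally that $\QMF\le\QMC$ and that both equality and strict inequality occur. We prove it in the following precise form, which contains Corollary 3.7, Theorem 3.8 and Examples 3.16 and 4.2 of \cite{CFSSM}. Version I is meant unless we say otherwise.

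\begin{thm}[Main Result]\label{thm:main}\leavevmode
\begin{enumerate}
\item Every network satisfies $\QMF\le\QMC$.
\item If all capacities are powers of one positive integer, then $\QMF=\QMC$.
\item For $1\le j,k<n$, the network of Figure \ref{fig}(a) satisfies
\[
\QMF=2n^2-jk<\min\{2n^2,\,(2n-j)(2n-k)\}=\QMC .
\]
For $n=2$ and $j=k=1$ this reads $7<8$.
\item In Version II the inequality also holds, and it can be strict even when all capacities equal $2$.
\end{enumerate}
\end{thm}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.55,every node/.style={font=\small}]
\draw (0,4)--node[above]{$n$}(5,4)--node[above,pos=0.65]{$2n-k$}(9,4);
\draw (0,0)--node[below]{$n$}(5,0)--node[below,pos=0.65]{$2n-j$}(9,0);
\draw (0,2)--node[above]{$2$}(3,2);
\draw (5,4)--node[right]{$2$}(3,2)--node[right]{$2$}(5,0);
\fill (3,2) circle(4pt) node[right=3pt]{$\T_1$};
\fill (5,4) circle(4pt) node[above]{$\T_2$};
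\fill (5,0) circle(4pt) node[below]{$\T_3$};
\node at (4.5,-1.8){(a)};
\begin{scope}[xshift=13cm]
\draw (0,4)--node[above]{$b$}(3,4)--node[above]{$a$}(8,4);
\draw (0,0)--node[below]{$a$}(5,0)--node[below]{$b$}(8,0);
\draw (3,4)--node[right]{$w$}(5,0);
\fill (3,4) circle(4pt) node[above]{$\T_1$};
\fill (5,0) circle(4pt) node[below]{$\T_2$};
\node at (4,-1.8){(b)};
\end{scope}
\end{tikzpicture}
\caption{Two networks, with inputs on the left.}\label{fig}
\end{figure}

Part (1) is the usual factorization through a cut. The simplifications are in (2) and (3).

The proof of (2) in \cite{CFSSM} replaces edges by parallel edges, derives Menger's theorem from the integral max-flow min-cut theorem, and builds tensors along edge-disjoint paths. Among later papers, \cite{CJYZ} quotes the result, \cite{Yu} again relies on classical flows, and the moment method of \cite{Has} gives an asymptotic equality. Buczy\'nska \cite{Buc} has an inductive proof for trees of constant capacity. We observe that the factorization behind (1) also proves (2), on every graph. Either an edge can be thinned without lowering the min-cut, or it lies in a minimum cut, and then the map can be built as a surjection followed by an injection. This division into a slack and a tight case is borrowed from the inductive proofs of the theorems of Hall \cite{HV} and Menger \cite{Dir}. Applied directly to ranks, it replaces all three steps of the earlier proof, and no path or flow is ever constructed.

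The proof of the bound $\QMF\le 2n^2-jk$ in \cite{CFSSM} shows that the maximal rank is attained on an open dense set, puts a generic three-qubit tensor into the normal form of \cite{DVC}, and then finds kernel vectors from overlapping subspaces. We keep the idea of overlapping subspaces, but need only one zero of a quadratic form to apply it to all tensors at once. For (4) we use the cyclic symmetry pointed out by Gesmundo, Landsberg and Walter \cite{GLW}, and claim no novelty.

\medskip
\noindent\textbf{Structure.} Section \ref{sec:def} gives the definitions and proves (1). Parts (2) and (3) are Theorem \ref{thm:eq} and Proposition \ref{prop:strict}, and part (4) is proved in Section \ref{sec:II}. The rest of Section \ref{sec:I} and Section \ref{sec:ent} contain supplements that Theorem \ref{thm:main} does not need.

\section{Tensor networks and cuts}\label{sec:def}

A \emph{network} $(G,c)$ is a finite undirected graph on a set $S\sqcup T\sqcup V$, with a positive integer capacity $c_e$ on each edge. Loops and parallel edges are allowed. The \emph{inputs} $S$ and \emph{outputs} $T$ have degree one and are called open ends. The word \emph{vertex} is reserved for elements of $V$, and an edge is \emph{internal} if it has no open end.

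Each edge $e$ carries an index in $\{1,\dots,c_e\}$. An \emph{assignment} places at each vertex $v$ a complex tensor $\T_v$, with one index for each edge end at $v$. It defines the matrix
\begin{equation}\label{eq:beta}
\langle J|\beta|I\rangle=\sum_{\omega}\ \prod_{v\in V}\T_v(\omega|_v),
\end{equation}
where $\omega$ runs over the choices of an index on every edge that agree with $I$ at the inputs and with $J$ at the outputs.

A \emph{cut} is a partition $S\sqcup T\sqcup V=\bar S\sqcup\bar T$ with $S\subset\bar S$ and $T\subset\bar T$. Its edges are those joining $\bar S$ to $\bar T$, and its capacity is the product of their capacities.

\begin{definition}
$\QMF(G,c)$ is the largest rank of $\beta$ over all assignments, and $\QMC(G,c)$ is the smallest capacity of a cut.
\end{definition}

Raising capacities cannot lower $\QMF$: if the tensors are extended by zeros, the old $\beta$ is a submatrix of the new one.

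Severing each edge of a cut at its midpoint leaves two networks. The first, $G_1$, contains $\bar S$ and has the midpoints as its outputs. The second, $G_2$, contains $\bar T$ and has them as its inputs. An assignment for $G$ is the same as a pair of assignments for $G_1$ and $G_2$. Let $\beta_1$ and $\beta_2$ be their matrices.

\begin{lem}\label{lem:cut}
For a cut of capacity $M$ we have $\beta=\beta_2\beta_1$, where the intermediate space has dimension $M$. In particular $\QMF(G,c)\le\QMC(G,c)$.
\end{lem}

\begin{proof}
There are $M$ choices $K$ of indices on the edges of the cut. The terms of \eqref{eq:beta} with a given $K$ add up to $\langle J|\beta_2|K\rangle\langle K|\beta_1|I\rangle$.
\end{proof}

\section{Equality and strict inequality: Version I}\label{sec:I}

\begin{thm}\label{thm:eq}
If every capacity is a power of the positive integer $d$, then $\QMF(G,c)=\QMC(G,c)$.
\end{thm}

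\begin{proof}
Put $M=\QMC(G,c)$. By Lemma \ref{lem:cut} it suffices to show $\QMF(G,c)\ge M$. We use induction on the product of the capacities of the internal edges. Suppose first that some internal edge $e$ has $c_e>1$.

\emph{If $e$ lies in no minimum cut}, then every cut containing $e$ has capacity at least $dM$, because cut capacities are powers of $d$. So dividing $c_e$ by $d$ leaves the min-cut equal to $M$. By induction the thinner network attains rank $M$, and hence so does $(G,c)$.

\emph{If $e$ lies in a minimum cut}, sever $G$ along that cut. The induction hypothesis applies to $G_1$ and $G_2$, since $e$ is internal in neither. A cut of $G_1$ or of $G_2$ gives a cut of $G$ with the same edges, so it has capacity at least $M$. We can therefore choose $\beta_1$ and $\beta_2$ of rank at least $M$. The space between them has dimension $M$, so $\beta_1$ is surjective, $\beta_2$ is injective, and $\beta_2\beta_1$ has rank $M$.

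There remains the base case, in which all internal edges have capacity $1$ and may be erased. Rank and min-cut both multiply over connected components, so consider one component. If it has a vertex, then $\beta$ is an arbitrary $b\times a$ matrix, where $a$ and $b$ are the capacities of the only two cuts, and rank $\min\{a,b\}$ is attained. Otherwise it is a single edge $e$. Its rank and min-cut are both $c_e$ if it joins $S$ to $T$, and both $1$ if it does not.
\end{proof}

For the strict inequality, we find a subspace that $\beta$ must send into a smaller one.

\begin{prop}\label{prop:strict}
For $1\le j,k<n$, the network of Figure \ref{fig}(a) has
\[
\QMF=2n^2-jk<\min\{2n^2,\,(2n-j)(2n-k)\}=\QMC .
\]
\end{prop}

\begin{proof}
An assignment consists of linear maps
\[
\T_1:\C^2\to\C^2\otimes\C^2,\qquad
\T_2:\C^n\otimes\C^2\to\C^{2n-k},\qquad
\T_3:\C^2\otimes\C^n\to\C^{2n-j},
\]
and $\beta(x\otimes t\otimes y)=(\T_2\otimes\T_3)(x\otimes\T_1(t)\otimes y)$.

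View $\T_1(t)$ as a $2\times2$ matrix. The quadratic form $\det\T_1(t)$ vanishes at some $t_0\ne0$. Hence there are bases $\{t_0,t_1\}$, $\{u_0,u_1\}$, $\{v_0,v_1\}$ of $\C^2$ such that $\T_1(t_0)$ is a multiple, possibly zero, of $u_0\otimes v_0$. Put $A_ix=\T_2(x\otimes u_i)$ and $B_iy=\T_3(v_i\otimes y)$.

Choose $n$-dimensional subspaces $U\supset\im A_0$ and $W\supset\im B_0$. They have codimensions $n-k$ and $n-j$, so $X=A_1^{-1}(U)$ and $Y=B_1^{-1}(W)$ have dimensions at least $k$ and $j$. Both $A_i$ send $X$ into $U$, and both $B_i$ send $Y$ into $W$. Therefore, whatever $\T_1(t_1)$ is,
\[
\beta\bigl((\C^n\otimes t_0\otimes\C^n)\oplus(X\otimes t_1\otimes Y)\bigr)\subset U\otimes W .
\]
A space of dimension at least $n^2+jk$ is sent into one of dimension $n^2$. Thus $\dim\ker\beta\ge jk$ and $\rk\beta\le 2n^2-jk$.

To attain this bound, take $\T_1(t_i)=u_i\otimes v_i$. Let $A_0,B_0$ embed $\C^n$ as the first $n$ coordinates, and $A_1,B_1$ as the last $n$. Then $\im\beta$ is spanned by the basis vectors in two $n\times n$ blocks that overlap in a $k\times j$ block.

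Finally we inspect the cuts. If $\T_1$ is on the output side, the least capacity is $2n^2$, obtained with $\T_2,\T_3$ also on that side. If $\T_1$ is on the input side, it is $(2n-j)(2n-k)$, again with $\T_2,\T_3$ on the same side. These numbers exceed $2n^2-jk$ by $jk$ and by $2(n-j)(n-k)$, respectively.
\end{proof}

Parts (1)--(3) of Theorem \ref{thm:main} are now proved. We add two supplements on the role of the capacities. The first comes from treating one prime at a time, as Yu \cite{Yu} does for flows.

\begin{cor}\label{cor:gcd}
For every network, $\QMF(G,c)$ is at least the greatest common divisor of the capacities of its cuts.
\end{cor}

\begin{proof}
For a prime $p$, let $c^{(p)}_e$ be the largest power of $p$ dividing $c_e$. Choose an optimal assignment for each $(G,c^{(p)})$, where $p$ divides some capacity, and take their tensor product at each vertex. This is an assignment for $(G,c)$ whose matrix is the tensor product of theirs. By Theorem \ref{thm:eq} its rank is $\prod_p\QMC(G,c^{(p)})$, which is the stated divisor.
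\end{proof}

\begin{note}
This also gives the other criterion for equality in \cite[Proposition 3.10]{CFSSM}, without its acyclicity hypothesis. Suppose the edges are oriented, away from inputs and into outputs, and carry integers $1\le f_e\le c_e$. Suppose also that the incoming and outgoing products agree at each vertex, and that the product over the inputs is $M=\QMC(G,c)$. Across any cut the forward product is then $M$ times the backward product. So $M$ divides every cut capacity of $(G,f)$, and $\QMF(G,c)\ge\QMF(G,f)\ge M$.
\end{note}

The second supplement is a converse to Theorem \ref{thm:eq}. It uses the bridge network of Figure \ref{fig}(b). The case $(w,a,b)=(2,3,5)$ appears in \cite[Section 6]{CFSSM}, and the kernel vector below is the one found there in the language of quantum satisfiability. Exact values for a much larger range of bridges were obtained in \cite{GLS} by castling transforms.

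\begin{example}\label{ex:bridge}
Let $w\ge2$ and $w-1/w<b/a<w$. The four cuts have capacities $ab$, $ab$, $wa^2$ and $wb^2$, so $\QMC=ab$. Here
\[
\beta=(I_a\otimes\T_2)(\T_1\otimes I_a),\qquad
\T_1:\C^b\to\C^a\otimes\C^w,\qquad \T_2:\C^w\otimes\C^a\to\C^b .
\]
We show that $\beta$ is never injective, so that $\QMF<ab$. We may assume that $\T_1$ is injective. Then $\alpha\otimes\C^w\subset\im\T_1$ amounts to $w(wa-b)<a$ linear equations on $\alpha\in\C^a$, so it holds for some $\alpha\ne0$. Since $wa>b$, there is a nonzero $\psi\in\ker\T_2$. The vector $\alpha\otimes\psi$ lies in the image of $\T_1\otimes I_a$ and is killed by $I_a\otimes\T_2$.
\end{example}

\begin{prop}\label{prop:converse}
Let $D$ be a set of positive integers. Then $\QMF=\QMC$ for all networks with capacities in $D$ if and only if $D$ consists of powers of one integer.
\end{prop}

\begin{proof}
One direction is Theorem \ref{thm:eq}. For the other we may assume that $D$ contains some $w\ge2$. The multiplicative group generated by $D$ is either cyclic or dense in $(0,\infty)$. If it is cyclic, its generator $d>1$ is a rational root of $w$, hence an integer, and $D$ consists of powers of $d$. If it is dense, there are products $a,b$ of elements of $D$ with $w-1/w<b/a<w$. In Example \ref{ex:bridge}, replace each edge of capacity $a$ or $b$ by one open edge for each factor. This changes neither $\QMF$ nor $\QMC$, so equality fails for a network with capacities in $D$.
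\end{proof}

\section{Strict inequality: Version II}\label{sec:II}

In Version II the edge ends at each vertex are ordered, and vertices with the same ordered list of capacities must receive the same tensor. This only restricts the assignments, so the upper bound of Lemma \ref{lem:cut} still holds. It is attained, for instance, by a single vertex with open edges. The following network is that of \cite[Example 4.2]{CFSSM}, and the argument is the smallest case of the symmetry argument of \cite{GLW}.

\begin{example}
Take an oriented $4$-cycle with one open edge at each vertex, alternately an input and an output, and give all edges capacity $2$. Order the ends at each vertex as open, outgoing, incoming. Every cut meets each of two disjoint paths from an input to an output, and the two input edges form a cut, so $\QMC=4$.

The common tensor is a pair of $2\times2$ matrices $A_1,A_2$, indexed by the open edge, and
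\[
\langle k,l|\beta|i,j\rangle=\tr(A_iA_kA_jA_l).
\]
For all $k,l\in\{1,2\}$ the words $1k2l$ and $2k1l$ are cyclic rotations of each other. Indeed, for $k=l$ they differ by a rotation through two places, and for $k\ne l$ both are rotations of $1122$. Hence $\beta|1,2\rangle=\beta|2,1\rangle$, and $\rk\beta\le3$.
\end{example}

This completes the proof of Theorem \ref{thm:main}.

\section{Entanglement entropy}\label{sec:ent}

The same induction gives the entropy form of the equality, \cite[Theorem 5.2]{CFSSM}. A nonzero $\beta$, once normalized, is a pure state shared by the inputs and the outputs. Its entanglement entropy is the Shannon entropy of its squared singular values. Let $\MEE(G,c)$ be the supremum of this entropy over all assignments with $\beta\neq0$.

\begin{thm}
If all capacities are powers of one integer, then $\MEE(G,c)=\log\QMC(G,c)$, and the supremum is attained.
\end{thm}

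\begin{proof}
Call a matrix \emph{flat} if its nonzero singular values are all equal. The entropy is at most $\log\rk\beta$, with equality when $\beta$ is flat. So it suffices to add flatness to the induction in Theorem \ref{thm:eq}.

In the base case, put at each vertex the $b\times a$ matrix with ones on the diagonal and zeros elsewhere. This matrix is flat, as is the matrix of a single edge, and tensor products of flat matrices are flat. Extending by zeros along an internal edge does not change $\beta$. Finally, a flat injection $\beta_2$ is a multiple of an isometry, so $\beta_2\beta_1$ is flat whenever $\beta_1$ is.
\end{proof}

\noindent\textbf{An open question.} Proposition \ref{prop:converse} determines which sets of capacities force equality on every graph. It does not give a criterion for equality in an individual network, a problem already raised in \cite{CFSSM}.

\end{document}
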